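# On advective nonlocal operators: the Freidlin–Gärtner formula in periodic and random media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a KPP equation with nonlocal dispersal and advection in $\mathbb R^d$, with coefficients that are stationary and ergodic in space and time. The advection is an arbitrary bounded Lipschitz field and the growth rate may change sign. For such equations the Harnack inequality fails, and there can be a continuum of principal eigenvalues, already in a periodic medium on the line. We prove that a localized population nevertheless has a deterministic spreading set, given by the Freidlin–Gärtner formula for the *minimal* principal eigenvalue. Behind the front, the solution converges in space-time average to the smallest positive stationary entire solution. The convergence is uniform when the medium is periodic or has a positive constant equilibrium. No mixing, smallness or incompressibility is assumed. We also show that advection can split the invasion in two: thin spikes run ahead of the bulk of the population, at a second speed which we compute.

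**Key words.** Nonlocal dispersal, advection, principal eigenvalue, Freidlin–Gärtner formula, stationary ergodic media.

**2020 Mathematics Subject Classification.** Primary: 35B40, 35R09, 47G20. Secondary: 35R60, 37A30, 92D25.

## 1. Introduction

This article describes the long-time behavior of the solutions of

$$
u_t=a(t,x)\cdot\nabla u+\int_{\mathbb R^d}K(t,x,y)u(t,y)\,dy+u\,g(t,x,u),\qquad x\in\mathbb R^d, \tag{1.1}
$$

with nonnegative, compactly supported initial data. The kernel $K$ models dispersal, $a$ is an advection field, and the per capita growth rate $g$, which includes the loss due to dispersal, decreases with $u$. The coefficients may be periodic, almost periodic or random in $(t,x)$. We ask whether the population survives, which region it occupies at time $t$, and which state it reaches there.

**The Freidlin–Gärtner formula for local diffusion.** In a periodic medium, planar KPP fronts with normal $e$ have minimal speed $\inf_{\lambda>0}k(\lambda e)/\lambda$, and these speeds determine the shape of the invaded region [8, 24, 1]. Here $k(p)$ is the principal eigenvalue of the linearized operator conjugated by $e^{p\cdot x}$. Space-time random media were studied by Nolen and Xin [18] for incompressible flows, by Zhang and Zlatoš [26] under decay of temporal correlations, and by Kosygina and Varadhan [13] at the level of viscous Hamilton–Jacobi equations. Berestycki and Nadin [2] give bounds in general media.

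**Nonlocal dispersal without advection.** The periodic theory was developed in [21, 5, 20]. Liang and Zhou [15] treated time-independent heterogeneous media on the line. Y. Zhang [25] treated a time-independent stationary ergodic nonlinearity. Zlatoš [27] proved homogenization in time-periodic, spatially ergodic media with equilibria $0$ and $1$, for local diffusion with a small drift and for a class of nonlocal diffusions. Jing and Zhang [11] homogenized a different class of nonlocal equations, of Hamilton–Jacobi–Bellman type. To our knowledge, for coefficients that are only space-time ergodic, our main theorem is new even when $a\equiv0$.

**Nonlocal dispersal with advection.** Principal eigenvalues for a drift of constant sign on the line are studied in [6, 22], where a Harnack inequality is available. Existence criteria in higher dimension are given in [4, 14]. Our starting point is the work of Ducrot, Griette and Liang [7]. They found that when $a$ changes sign on the circle, the principal eigenvalues can fill an interval and the eigenfunctions can be unbounded. They point to the Freidlin–Gärtner formula as a motivation, and leave for later the time-periodic problem arising from forced waves. Their discovery makes it unclear which eigenvalue, if any, should enter the formula. We show that it is the smallest one. Our setting includes the forced-wave problem.

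**Method of proof.** A flow can concentrate a solution on exponentially small sets, so pointwise values and local masses may grow at different rates. We work with local masses. They define a superadditive process, which we analyze with Kingman's theorem [12] as is done for random walks in random potentials [23, 9]. The passage to the nonlinear equation uses a recursion of the type studied in queueing theory [16]. To identify the state behind the front without a uniqueness theorem, we reflect the solution across the smallest positive state. This is a nonlinear variant of a device of Marcus and Véron [17].

Section 2 states the results. Section 3 treats the linearized equation and Section 4 proves the spreading theorem. Section 5 applies these results to the behavior ahead of the front and gives an example with two distinct speeds.

## 2. Main results

Let $(\Omega,\mathcal F,\mathbb P)$ be a probability space with a jointly measurable, measure-preserving action $(\tau_z)_{z\in\mathbb R^{1+d}}$. We assume that the action is ergodic: if $Y\circ\tau_z=Y$ a.s. for each $z$, then $Y$ is a.s. constant. A jointly measurable function $h(z,\omega)$, $z=(t,x)$, is *stationary* if $h(z+z',\omega)=h(z,\tau_{z'}\omega)$. We usually omit $\omega$.

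Periodic media correspond to translations on $\Omega=\mathbb T^{1+d}$, the periods being normalized to $1$. Almost periodic media correspond to translations on the hull. Time-independent media are included.

**Assumption 2.1.** The functions $a(t,x)$, $K(t,x,x+y)$ and $g(t,x,u)$ are jointly measurable in all variables, and stationary for fixed $y$ and $u$. Set $r(t,x)=g(t,x,0)$. There are deterministic positive constants $C_0,\delta,\gamma,\Gamma$ and $(K_\mu)_{\mu>0}$ such that:

1. $a$ is continuous in $(t,x)$ and $C_0$-Lipschitz in $x$, and $|a|+|r|\le C_0$;
2. $\delta\,\mathbf 1_{|x-y|\le\delta}\le K(t,x,y)\le K_\mu e^{-\mu|x-y|}$ for every $\mu>0$;
3. $\gamma(u'-u)\le g(t,x,u)-g(t,x,u')\le\Gamma(u'-u)$ for $0\le u\le u'$.

Write $Bu$ for the integral term of (1.1). Let $D=\partial_t-a\cdot\nabla$ be the derivative along the *characteristics* $\dot X=-a(t,X)$. Then (1.1) reads $Du=Bu+ug(u)$.

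All equations and inequalities involving $D$ are understood as follows. The unknown is Borel, bounded on compact time intervals, and locally absolutely continuous along every characteristic. The relation holds for almost every time along every characteristic. Solutions, subsolutions and supersolutions of (1.1) are nonnegative, and they are *entire* if they are defined for all $t\in\mathbb R$. An initial datum $u_0$ is *admissible* if it is Borel, bounded, nonnegative and compactly supported, with $\int u_0>0$.

### 2.1. The minimal principal eigenvalue

Let $S(t,s)$ be the solution operator of the linear equation $Dw=Bw+rw$. It extends to Borel functions with values in $[0,\infty]$ by monotone convergence. For $p\in\mathbb R^d$, the operator $S_p(t,s)\phi=e^{p\cdot x}S(t,s)[e^{-p\cdot x}\phi]$ is generated by

$$
\mathcal L_p\phi=a\cdot\nabla\phi+(r-p\cdot a)\phi+B_p\phi,\qquad B_p\phi(x)=\int K(t,x,y)e^{p\cdot(x-y)}\phi(y)\,dy .
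$$

**Definition 2.2.** The *minimal principal eigenvalue* $k(p)$ is the infimum of the $\lambda\in\mathbb R$ for which there is a stationary function $\varphi$ with values in $(0,\infty]$ such that, almost surely,

$$
\int_{[-1/2,1/2]^d}\varphi(0,x)\,dx<\infty\qquad\text{and}\qquad S_p(t,s)\varphi(s)\le e^{\lambda(t-s)}\varphi(t)\quad\text{for all }s\le t .
$$

The last inequality is the integrated form of $\mathcal L_p\varphi-\varphi_t\le\lambda\varphi$. Thus $k(p)$ is a generalized eigenvalue in the spirit of [3]. A formula with stationary test functions is also known for lattice polymers [19]. The essential point here is that $\varphi$ may be unbounded.

**Theorem 2.3.** *Under Assumption 2.1, $k$ is finite and convex, and $k(p)/|p|\to\infty$ as $|p|\to\infty$. Almost surely, for all $p$ and all admissible $u_0$,*

$$
\lim_{t\to\infty}\frac1t\ln\int e^{p\cdot x}S(t,0)u_0(x)\,dx=k(p).
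$$

Theorem 2.3 is proved in Subsection 3.3.

### 2.2. The spreading set and the state behind the front

Define

$$
W=\{v\in\mathbb R^d:\ p\cdot v\le k(p)\ \text{ for all }p\in\mathbb R^d\},\qquad c^*(e)=\inf_{\lambda>0}\frac{k(\lambda e)}{\lambda}\quad(|e|=1).
$$

**Theorem 2.4 (Freidlin–Gärtner formula).** *Under Assumption 2.1, the following holds almost surely, for every solution $u$ of (1.1) with an admissible initial datum.*

1. *For every closed set $F$ disjoint from $W$, the mass $\int_{tF}u(t,x)\,dx$ tends to $0$ exponentially fast. If $k(0)<0$, then $W=\emptyset$ and the total mass decays exponentially.*

2. *If $k(0)>0$, then $W$ is a compact convex set with nonempty interior and support function $c^*$. Equation (1.1) has a stationary, bounded, positive entire solution $u_*$, which is the smallest such solution up to null sets, and*
$$
\lim_{T\to\infty}\frac1{T^{d+1}}\int_0^T\!\!\int_{\mathbb R^d}\big|u(t,x)-u_*(t,x)\mathbf 1_{tW}(x)\big|\,dx\,dt=0. \tag{2.1}
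$$

3. *If (1.1) has a bounded entire solution $V$ with $\inf V>0$, then $k(0)>0$, $V=u_*$, and for every compact $F\subset\operatorname{int}W$,*
$$
\lim_{t\to\infty}\sup_{x\in tF}|u(t,x)-u_*(t,x)|=0. \tag{2.2}
$$

The proof is given in Section 4. When $0\in\operatorname{int}W$, the speed along the ray with unit direction $e'$ takes the familiar form $\min_{e\cdot e'>0}c^*(e)/(e\cdot e')$. Assertion 3 applies with $V=1$ to

$$
u_t=a\cdot\nabla u+\int K(t,x,y)\big(u(t,y)-u(t,x)\big)dy+f(t,x)u(1-u)
$$

whenever $f$ lies between two positive constants, however large $a$ is. In the critical case $k(0)=0$ we claim only assertion 1 in general, but periodic media allow a complete answer.

### 2.3. The medium is periodic

**Corollary 2.5.** *In a space-time periodic medium, Theorems 2.3 and 2.4 hold for every $\omega$. If $k(0)>0$, then $u_*$ is the unique positive periodic solution and (2.2) holds. If $k(0)\le0$, every solution with bounded initial datum tends to $0$ in $L^1$ on unit cubes, uniformly with respect to the cube.*

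Next we return to the setting of [7]. Let $d=1$ and let the coefficients be time-independent and $1$-periodic. Let $K$ be continuous, and positive for $|x-y|\le1$. Let $a$ and $r$ satisfy [7, Assumption 2.4]. This means that $a\in C^1$ has exactly two zeros $x_0<x_1$ per period, that $a'(x_0)>0>a'(x_1)$, that $r$ is continuous, and that $a''$ and $r'$ exist at $x_0$ and $x_1$.

Then $\mathcal L_p$, acting on periodic functions, has a smallest principal eigenvalue $\lambda_1^*(p)$. If $\lambda_1^*(p)<r(x_1)-a'(x_1)$, every number in between is also a principal eigenvalue [7, Theorems 2.9 and 2.10].

**Theorem 2.6.** *In this setting $k(p)=\lambda_1^*(p)$. Hence the population invades if and only if $\lambda_1^*(0)>0$, and it then spreads to the right at speed $\inf_{p>0}\lambda_1^*(p)/p$.*

The identity $k=\lambda_1^*$ is proved in Subsection 3.3, and Corollary 2.5 in Subsection 4.3.

### 2.4. Ahead of the front

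Assertion 1 of Theorem 2.4 controls the mass outside $tW$. We now consider the supremum. In a periodic medium with $r$ continuous, set

$$
\beta(p)=\max_\nu\int(r-p\cdot a)\,d\nu,\qquad \bar c(e)=\inf_{\lambda>0}\frac{\max\{k(\lambda e),\beta(\lambda e)\}}{\lambda},
$$

where $\nu$ ranges over the invariant probability measures of the flow $(\dot t,\dot x)=(1,-a)$ on $\mathbb T^{1+d}$. The number $\beta(p)$ is the transport growth bound of [14].

**Proposition 2.7 (One speed).** *Let $k(0)>0$. Suppose that one of the following holds:*

- *(a) $a\equiv0$, and $r$ is uniformly continuous in $x$, uniformly in $t$;*
- *(b) $r\le0$;*
- *(c) the medium is periodic, $r$ is continuous and $\beta(0)<0$.*

*Then in assertion 1 of Theorem 2.4 we also have $\sup_{x\in tF}u(t,x)\to0$.*

**Theorem 2.8 (The second speed).** *Let the medium be periodic, with $r$ continuous and $k(0)>0$, and let $u_0$ be admissible.*

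1. *If $c>\bar c(e)$, then $\sup_{x\cdot e\ge ct}u(t,x)\to0$ as $t\to\infty$.*
2. *Suppose that $\min r>0$, or that $d=1$ and $\beta(0)>0$. If $c<\bar c(e)$, then $\liminf_{t\to\infty}\sup_{x\cdot e\ge ct}u(t,x)>0$.*

Both results are proved in Section 5, where we also show that $\bar c/c^*$ can be arbitrarily large in the setting of [7]. So the mass in Theorem 2.4 cannot in general be replaced by a supremum.

## 3. Properties of the linear evolution

### 3.1. Preliminaries

We use two classical theorems.

*The ergodic theorem* [10, Theorem 7.2]. If $Y$ is a bounded random variable, then almost surely $z\mapsto Y(\tau_{Rz}\omega)$ converges to $\mathbb EY$ weakly-$*$ in $L^\infty(\mathbb R^{1+d})$ as $R\to\infty$.

*Kingman's theorem* [12]. If $|f_n|\le Cn$ and $f_{n+j}\ge f_n+f_j\circ\tau_{n\zeta}$, then $f_n/n$ converges a.s. and in $L^1$ to a $\tau_\zeta$-invariant limit.

We write $Q_x=x+[-\frac12,\frac12)^d$ and $Q=Q_0$. In estimates, the positive constants $C$ and $c$ may change from line to line.

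**Lemma 3.1.** *Let $Dw\le Bw+hw$ on $[s,t]$ with $|h|\le C_1$, and let $\psi:\mathbb R^d\to\mathbb R$ be $\mu$-Lipschitz. Then, with $C=C(\mu,C_1)$,*

$$
\sup_x e^{\psi}w_+(t)\le e^{C(t-s)}\sup_x e^{\psi}w_+(s).
$$

*Proof.* Replacing $\psi$ by $\min(\psi,n)$, we may assume that it is bounded above. The bounded function $f=e^\psi w_+$ satisfies
$$Df\le\Big(\mu C_0+C_1+K_{\mu+1}\int e^{-|y|}dy\Big)\sup_xf .$$
Integrate along characteristics and apply Gronwall's lemma. ∎

With $\psi=0$ we obtain the comparison principle, for (1.1) and for the linear equation. We also obtain $S(t,s)1\le e^{C(t-s)}$.

Set $M=\gamma^{-1}\big(C_0+K_1\int e^{-|y|}dy\big)$. Constants $M'\ge M$ are supersolutions of (1.1), and so are the positive solutions of $y'=\gamma y(M-y)$. Hence every bounded entire subsolution is at most $M$. Picard iteration along characteristics gives a unique solution of (1.1) for each bounded nonnegative datum. It is global, bounded, and jointly measurable with respect to $\omega$. It satisfies $u(t)\le S(t,0)u_0$.

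The next lemma is the part of the Harnack inequality that survives. A similar minorization for the resolvent is used in [14].

**Lemma 3.2.** *Let $w\ge0$ satisfy $Dw\ge Bw-C_1w$, and let $L>0$. There is $C=C(L,C_1)$ such that*

$$
\inf_{Q_x}w(t)\ge e^{-C(t-s)}\int_{Q_y}w(s)\qquad\text{whenever } t-s\ge1,\ |x-y|\le L(t-s).
$$

*Proof.* Let $\chi$ be the indicator of the ball of radius $\delta/2$, let $0<h\le\delta/(2C_0)$, and let $X$ be the characteristic through $(s+h,x)$. Consider the characteristics that start at time $s$ within distance $\delta/2$ of $x$. They stay within distance $\delta$ of $X$ during $[s,s+h]$, and $e^{C_1\sigma}w$ is nondecreasing in the time $\sigma$ along each of them. The flow multiplies volumes by at least $e^{-dC_0h}$. Therefore

$$
Bw(\sigma,X(\sigma))\ge\delta e^{-C_1(\sigma-s)-dC_0h}\,(\chi*w(s))(x),\qquad s\le\sigma\le s+h .
$$

Integrating along $X$ gives $w(s+h)\ge\delta h\,e^{-(C_1+dC_0)h}\,\chi*w(s)$.

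Fix $n\ge 2$ with $2/n\le\delta/(2C_0)$ and $n\delta/2>2L+\sqrt d$. The $n$-fold convolution of $\chi$ is bounded below on the ball of radius $2L+\sqrt d$. If $1\le t-s\le2$, then $n$ steps of length $(t-s)/n$ give the result. In general, divide the segment from $(s,y)$ to $(t,x)$ into $\lfloor t-s\rfloor$ equal parts and iterate. ∎

### 3.2. Growth of local masses

In this subsection $z=(s,y)$ and $z'=(t,x)$, with $s\le t$. Define

$$
m(z,z')=\int_{Q_x}S(t,s)\mathbf 1_{Q_y}.
$$

Lemma 3.1 with $\psi=\mu|\cdot-y|$ gives, for every $\mu>0$,

$$
m(z,z')\le C_\mu e^{C_\mu(t-s)-\mu|x-y|}. \tag{3.1}
$$

By Lemma 3.2 there is a deterministic $c_0>0$ such that nonnegative solutions of the linear equation satisfy $\inf_{Q_x}w(t)\ge c_0\int_{Q_x}w(t-1)$. For $t-s\ge2$, set

$$
\ell(z,z')=\ln\big[c_0\,m\big(z,z'-(1,0)\big)\big].
$$

This quantity is stationary under simultaneous translations of $z$ and $z'$, and

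$$
S(t,s)\mathbf 1_{Q_y}\ge e^{\ell(z,z')}\mathbf 1_{Q_x}. \tag{3.2}
$$

Evolving (3.2) forward and integrating over a cube gives

$$
\ell(z,z'')\ge\ell(z,z')+\ell(z',z''). \tag{3.3}
$$

Let $\mathcal C_L=\{(t,x):t\ge2,\ |x|\le Lt\}$. By (3.1) and Lemma 3.2,

$$
|\ell(z,z')|\le C(L)(t-s)\qquad\text{if }z'-z\in\mathcal C_L. \tag{3.4}
$$

**Proposition 3.3.** *There is a deterministic concave function $\Lambda:\mathbb R^d\to\mathbb R$ such that, almost surely, for every $L$,*

$$
\sup\Big\{\Big|\ell(z,z')-(t-s)\Lambda\Big(\frac{x-y}{t-s}\Big)\Big|:\ |z|,|z'|\le R,\ z'-z\in\mathcal C_L\Big\}=o(R)\quad\text{as }R\to\infty. \tag{3.5}
$$

*Proof. Step 1: the mean.* The function $\zeta\mapsto\mathbb E\ell(0,\zeta)$ is superadditive and satisfies (3.4). By Fekete's lemma, $\bar\ell(\zeta)=\lim_{\theta\to\infty}\theta^{-1}\mathbb E\ell(0,\theta\zeta)$ exists and is finite on $(0,\infty)\times\mathbb R^d$. It is positively homogeneous and superadditive. Hence $\Lambda(v):=\bar\ell(1,v)$ is concave, and therefore locally Lipschitz.

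*Step 2: convergence along a ray.* Let $\zeta=(2,2v)$. By Kingman's theorem, $\ell(0,n\zeta)/n$ converges a.s. and in $L^1$ to a $\tau_\zeta$-invariant limit $Y$. Fix $z\in\mathbb R^{1+d}$, and choose $j\in\mathbb N$ such that both $j\zeta\pm z$ have time coordinate at least $2$. By (3.3) and (3.4),

$$
\ell\big(0,(n+2j)\zeta\big)\ge\ell\big(z+j\zeta,\,z+(n+j)\zeta\big)-C
$$

with $C$ independent of $n$. So $Y\ge Y\circ\tau_{z+j\zeta}=Y\circ\tau_z$ a.s. The two sides have the same law, so they are equal a.s. By ergodicity $Y$ is constant. Thus

$$
T^{-1}\ell\big(0,T(1,v)\big)\to\Lambda(v)\quad\text{a.s. and in }L^1,\text{ as }T\to\infty\text{ through even integers}. \tag{3.6}
$$

*Step 3: uniformity.* Fix $L\in\mathbb N$ and a rational $\varepsilon>0$ with $3\varepsilon(1+L)\le1$. Let $\mathcal V$ be a finite $\varepsilon$-dense subset of $\{|v|\le L\}$. By (3.6), for $N$ large, the event

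$$
G=\big\{|\ell(0,T(1,v))-T\Lambda(v)|\le\varepsilon T+N\ \text{ for all }v\in\mathcal V\text{ and all even }T\ge2\big\}
$$

has positive probability. Call a point $\hat z$ *good* if $\tau_{\hat z}\omega\in G$. Apply the ergodic theorem to $\mathbf 1_G$ on finitely many balls. It shows that almost surely, for large $R$, every ball of radius $\varepsilon R$ with center of norm at most $2R$ contains a good point.

Take $z,z'$ as in (3.5). If $t-s\le7\varepsilon R$, the quantity in (3.5) is at most $C\varepsilon R$ by (3.4). Otherwise, choose $v\in\mathcal V$ within $\varepsilon$ of $(x-y)/(t-s)$. Choose good points $z_\pm$ within distance $\varepsilon R$ of $z\pm3\varepsilon R(1,v)$. Choose even integers $T_\pm$ such that $z'_\pm=z_\pm+T_\pm(1,v)$ has time coordinate between $t\mp\varepsilon R$ and $t\mp2\varepsilon R$.

For large $R$, the four vectors $z_+-z$, $z'-z'_+$, $z-z_-$ and $z'_--z'$ belong to $\mathcal C_{2L+3}$, with time coordinates at most $4\varepsilon R$. By (3.3) and (3.4),

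$$
\ell(z_+,z'_+)-C\varepsilon R\le\ell(z,z')\le\ell(z_-,z'_-)+C\varepsilon R .
$$

The points $z_\pm$ are good, and $|T_\pm-(t-s)|\le6\varepsilon R$. So both bounds are within $C\varepsilon R+N$ of $(t-s)\Lambda\big(\frac{x-y}{t-s}\big)$, where $C$ depends only on $L$. Since $\varepsilon$ is arbitrary, (3.5) follows. ∎

By (3.1), $\Lambda(v)\le C_\mu-\mu|v|$ for every $\mu$. We may therefore define

$$
H(p)=\max_v\big(\Lambda(v)+p\cdot v\big).
$$

This function is finite and convex. It is superlinear because $\Lambda$ is finite everywhere.

**Lemma 3.4.** *Almost surely, for all $p$, all $\varepsilon>0$ and all admissible $u_0$, there is $C$ such that for $t\ge0$,*

$$
\int e^{p\cdot x}S(t,0)u_0\,dx\le Ce^{(H(p)+\varepsilon)t},\qquad \int_QS_p(0,-t)1\,dx\le Ce^{(H(p)+\varepsilon)t}. \tag{3.7}
$$

*Proof.* We claim that there are $C,\eta>0$ such that, for all $z,z'$,

$$
e^{p\cdot(x-y)}m(z,z')\le C\exp\big[(H(p)+\varepsilon)(t-s)+\varepsilon\min(|z|,|z'|)-\eta|x-y|\big]. \tag{3.8}
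$$

Take $\mu=|p|+2$, $L=C_\mu+|H(p)|$ and $\eta=\min(1,\varepsilon/(2L))$. If $t-s\le1$ or $|x-y|\ge L(t-s)$, then (3.8) follows from (3.1).

In the remaining case, $|z|$ and $|z'|$ are at most $R:=\min(|z|,|z'|)+(1+L)(t-s)$. By (3.5) and the definition of $H$,
$$\ln m(z,z')\le H(p)(t-s)-p\cdot(x-y)+o(R)+C .$$
Since $\eta|x-y|\le\varepsilon(t-s)/2$, this proves (3.8).

For the first inequality in (3.7), cover the support of $u_0$ by finitely many cubes and sum (3.8) over $x\in\mathbb Z^d$. For the second, take $z'=0$ and sum over $y\in\mathbb Z^d$. ∎

### 3.3. Identification of the eigenvalue

*Proof of Theorem 2.3.* Let $v$ attain the maximum defining $H(p)$. For admissible $u_0$, Lemma 3.2 gives $S(1,0)u_0\ge c\mathbf 1_Q$. By (3.5),

$$
\int_{Q_{tv}}e^{p\cdot x}S(t,0)u_0\,dx\ge e^{H(p)t-o(t)}. \tag{3.9}
$$

Together with (3.7), this shows that the limit in the theorem is $H(p)$. It remains to prove that $k=H$.

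If $\lambda>H(p)$, the function

$$
\varphi(t,x)=\int_{-\infty}^te^{-\lambda(t-\sigma)}\,[S_p(t,\sigma)1](x)\,d\sigma \tag{3.10}
$$

is positive and stationary. By (3.7), $\varphi(0)$ is a.s. integrable on $Q$. Moreover $e^{-\lambda(t-s)}S_p(t,s)\varphi(s)$ is the part of the integral (3.10) over $\sigma\le s$. Thus $\varphi$ satisfies Definition 2.2, and $k(p)\le H(p)$.

Conversely, let $(\lambda,\varphi)$ satisfy Definition 2.2, and set $Y=\int_Q\varphi(0)$. Applying (3.9) to $u_0=\min(e^{-p\cdot x}\varphi(0),1)\mathbf 1_Q$ gives

$$
Y(\tau_{(t,tv)}\omega)=\int_{Q_{tv}}\varphi(t)\ge e^{(H(p)-\lambda)t-o(t)}\qquad\text{a.s.}
$$

The left side has the law of the finite random variable $Y$, so it cannot tend to infinity almost surely. Hence $\lambda\ge H(p)$. ∎

By convex duality we now have

$$
\Lambda(v)=\inf_p\big(k(p)-p\cdot v\big),\qquad W=\{\Lambda\ge0\},\qquad k(0)=\max\Lambda. \tag{3.11}
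$$

Property (3.5) is preserved when $\omega$ is replaced by $\tau_z\omega$. In a periodic medium the action is transitive. So (3.5) and its consequences (3.7)–(3.9) then hold for every $\omega$.

*Proof that $k=\lambda_1^*$ in Theorem 2.6.* Put $\lambda=\lambda_1^*(p)$ and $r_p=r-pa$. Let $\pi_t$ be the flow of $\dot x=a(x)$, and for $\phi\ge0$ set

$$
E(t)\phi(x)=e^{\int_0^t(r_p-\lambda)(\pi_\sigma x)\,d\sigma}\phi(\pi_tx),\qquad \mathcal G\phi=\int_0^\infty E(t)\phi\,dt .
$$

For $x\in(x_0,x_0+1)\setminus\{x_1\}$, the substitution $y=\pi_tx$ gives

$$
\mathcal G\phi(x)=\frac1{a(x)}\int_x^{x_1}\phi(y)\exp\Big(\int_x^y\frac{r_p-a'-\lambda}{a}\Big)dy .
$$

So $\mathcal GB_p$ is the operator called $T(\lambda)$ in [7]. By [7, Proposition 2.6 and Corollary 2.7], it has a positive, periodic, locally integrable fixed point $\varphi^*$. We use the representative for which $\varphi^*=\mathcal GB_p\varphi^*$ everywhere.

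The constant function $f(t)=\varphi^*$ solves
$$f(t)=E(t)\varphi^*+\int_0^tE(t-s)B_pf(s)\,ds .$$
The smallest nonnegative solution of this equation is $e^{-\lambda t}S_p(t,0)\varphi^*$. Hence $\varphi^*$ satisfies Definition 2.2, and $k(p)\le\lambda$.

Suppose that $k(p)<\lambda$. Then the function (3.10) is time-independent, periodic and locally integrable, and Duhamel's formula gives $\varphi=\mathcal G(1+B_p\varphi)$. The functions $\psi=B_p\varphi$ and $\psi^*=B_p\varphi^*$ are continuous, periodic and positive. With $\theta=\min(\psi/\psi^*)$ we obtain

$$
\psi=B_p\mathcal G1+B_p\mathcal G\psi\ge c+\theta B_p\mathcal G\psi^*=c+\theta\psi^*
$$

for some $c>0$. This contradicts the definition of $\theta$. ∎

The other statements of Theorem 2.6 follow from Theorem 2.4 and Corollary 2.5.

## 4. Spreading for the nonlinear equation

For $\varepsilon\ge0$, let $(E_\varepsilon)$ denote equation (1.1) with $g$ replaced by $g-\varepsilon$.

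### 4.1. A lower bound along rays

Linear growth may rely on very high densities on small sets, which the nonlinearity forbids. We avoid this difficulty by restarting from a small multiple of the indicator of a cube, at regular times.

**Lemma 4.1.** *For every $T\ge2$ there is $\theta_T>0$ with the following property. Let $v\in\mathbb R^d$ and $\zeta=T(1,v)$, and let $u$ be a supersolution of $(E_\varepsilon)$ for $t\ge n_0T$, where $n_0\in\mathbb Z$. Set*

$$
\xi_i=\ell(i\zeta,(i+1)\zeta)-1-\varepsilon T,\qquad b_n=\ln\min\Big(\theta_T,\ \inf_{Q_{nTv}}u(nT)\Big).
$$

*Then for $n\ge n_0$,*

$$
b_n\ge b_{n_0}+\min_{n_0\le j\le n}\ \sum_{i=j}^{n-1}\xi_i . \tag{4.1}
$$

*Proof.* Choose $\theta_T$ such that $\theta_TS(t,s)1\le1/(\Gamma T)$ for $0\le t-s\le T$. On $[nT,(n+1)T]$ consider

$$
\underline u(t)=e^{b_n-(\varepsilon+1/T)(t-nT)}S(t,nT)\mathbf 1_{Q_{nTv}} .
$$

Since $\underline u\le1/(\Gamma T)$, we have $g(\underline u)\ge r-1/T$, so $\underline u$ is a subsolution of $(E_\varepsilon)$. Comparison and (3.2) give

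$$
b_{n+1}\ge\min(\ln\theta_T,\,b_n+\xi_n)\ge\min(b_{n_0},\,b_n+\xi_n).
$$

Now (4.1) follows by induction. ∎

Let $\mathcal S$ be the class of bounded supersolutions $u$ of (1.1) that are defined on some time interval $[s_0,\infty)$ and satisfy $\int u(s_0)>0$.

**Proposition 4.2.** *Almost surely, for every $u\in\mathcal S$ and every $L$,*

$$
u(t,x)\ge\exp\big[t\min(\Lambda(x/t),0)-o(t)\big]\qquad\text{uniformly for }|x|\le Lt. \tag{4.2}
$$

*Proof.* Take $\varepsilon=0$, $v\in\mathbb Q^d$ and $T$ even in Lemma 4.1. By Birkhoff's theorem, $n^{-1}\sum_{i=0}^{n-1}\xi_i$ converges a.s. to a conditional expectation $\bar\xi_T$ of $\xi_0$. By (3.6),

$$
\mathbb E|\bar\xi_T-T\Lambda(v)|\le\mathbb E|\xi_0-T\Lambda(v)|=o(T).
$$

So $\bar\xi_T/T\to\Lambda(v)$ a.s. along a subsequence. Fix $\omega$ for which these statements hold for all rational $v$.

Let $u\in\mathcal S$ and $0<\eta<1/4$, and let $v$ be rational with $|v|\le L$. Choose $T$ with $\bar\xi_T\ge T(\Lambda(v)-\eta)$. By Lemma 3.2, $b_{n_0}$ is finite for large $n_0$. Then (4.1) gives

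$$
b_n\ge n\min(\bar\xi_T,0)-o(n)\ge nT\big(\min(\Lambda(v),0)-\eta\big)-o(n).
$$

Given large $t$, choose $n$ with $\eta t\le t-nT\le2\eta t$. If $|x-tv|\le\eta t$, then $|x-nTv|\le(L+1)(t-nT)$. Lemma 3.2 yields

$$
u(t,x)\ge\exp\big[t\min(\Lambda(v),0)-C\eta t\big],
$$

where $C$ depends only on $L$ and $\sup u$. Finitely many such $v$ are $\eta$-dense in $\{|v|\le L\}$. Since $\Lambda$ is continuous and $\eta$ is arbitrary, (4.2) follows. ∎

### 4.2. Construction of the positive state

Consider the solution of $(E_\varepsilon)$ that equals $M$ at time $s$. As $s\to-\infty$, it decreases to a stationary function $U^\varepsilon$. By dominated convergence along characteristics, $U^\varepsilon$ is an entire solution of $(E_\varepsilon)$. By comparison, it lies above every bounded entire subsolution of $(E_\varepsilon)$, and it is nonincreasing in $\varepsilon$. We define

$$
u_*=\lim_{\varepsilon\downarrow0}U^\varepsilon .
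$$

This is a stationary entire solution of (1.1), with $0\le u_*\le U^0\le M$.

**Lemma 4.3.** *If $k(0)>0$, then almost surely $u_*$ has a positive lower bound on each bounded subset of $\mathbb R^{1+d}$.*

*Proof.* Fix $0<\varepsilon<k(0)$. By (3.11) and (3.6), we can choose $v$ and $T$ such that $\mathbb E\xi_0>0$ in Lemma 4.1. By Birkhoff's theorem for $\tau_{-\zeta}$, with positive probability the sums $\sum_{i=-j}^{-1}\xi_i$ are bounded below in $j$.

On that event, apply (4.1) with $n=0$ to the solution of $(E_\varepsilon)$ that equals $M$ at time $n_0T$, and let $n_0\to-\infty$. We obtain $\int_QU^\varepsilon(0)>0$.

By the ergodic theorem, almost surely there are points $(s,y)$, with $s$ arbitrarily negative, such that $\int_{Q_y}u_*(s)>0$. Lemma 3.2 concludes the proof. ∎

The next lemma upgrades the subexponential bound (4.2) to a bound of order one.

**Lemma 4.4.** *Let $k(0)>0$. Almost surely, for every $u\in\mathcal S$, every $\varepsilon>0$ and every compact $F\subset\operatorname{int}W$,*

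$$
\lim_{t\to\infty}\sup_{x\in tF}\big(U^\varepsilon-u\big)_+(t,x)=0 .
$$

*Proof.* For fixed $t$, the function

$$
\underline u(\sigma)=e^{-\varepsilon(t-\sigma)}U^\varepsilon(\sigma),\qquad\sigma\le t, \tag{4.3}
$$

satisfies $D\underline u=B\underline u+\underline u\,g(U^\varepsilon)$. As $\underline u\le U^\varepsilon$, it is a subsolution of (1.1).

Choose $\eta>0$ such that $W$ contains the closed $2\eta$-neighborhood of $F$, and put $s=(1-\alpha)t$. If $\alpha>0$ is small, then $sW$ contains the ball of radius $\eta t$ around each $x\in tF$. By (4.2), for large $t$,

$$
u(s)\ge e^{-o(t)}\ge Me^{-\varepsilon\alpha t}\ge\underline u(s)\qquad\text{on }sW .
$$

Apply Lemma 3.1 to $\underline u-u$ on $[s,t]$, with $\psi=-|\cdot-x|$. This gives
$$(U^\varepsilon-u)_+(t,x)\le Me^{C\alpha t-\eta t},$$
where $C$ does not depend on $\alpha$. It remains to take $\alpha<\eta/C$. ∎

### 4.3. Convergence behind the front

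We do not know that $u_*=U^0$ in general, so the maximal solution $U^0$ cannot serve as an upper barrier. Instead, we turn any excess of $u$ over $u_*$ into a supersolution lying below $u_*$, to which Lemma 4.4 applies.

**Lemma 4.5.** *Let $q=\max(2,\Gamma/\gamma)$. Assume that $u_*$ is locally bounded away from zero, and let $u$ solve (1.1) for $t\ge0$ with $u\le Nu_*$, where $N\ge1$. Then*

$$
\tilde u=u_*\,\phi(u/u_*),\qquad\text{where}\quad \phi(w)=1-\frac{(w-1)_+^q}{2N^q},
$$

*is a supersolution of (1.1), and $u_*/2\le\tilde u\le u_*$.*

*Proof.* The bounds on $\tilde u$ are clear. Put $w=u/u_*$. The function $\phi$ is $C^1$, so

$$
D\tilde u=\phi'(w)Du+\big(\phi(w)-w\phi'(w)\big)Du_* .
$$

Insert the equations for $u$ and $u_*$. The nonlocal terms add up to

$$
\int K(t,x,y)\,u_*(y)\big[\phi(w(x))+\phi'(w(x))(w(y)-w(x))\big]dy .
$$

This is at least $B\tilde u$, because $\phi$ is concave. The reaction terms add up to

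$$
\tilde u\,g(u_*)+\phi'(w)\,u\,\big(g(u)-g(u_*)\big).
$$

Where $w\le1$, this equals $\tilde ug(\tilde u)$. Where $w>1$, we use $|\phi'(w)|(w-1)=q(1-\phi(w))$ to obtain

$$
\phi'(w)\,u\,\big(g(u)-g(u_*)\big)\ge\gamma|\phi'(w)|(w-1)u_*^2=\gamma q\,u_*(u_*-\tilde u)\ge\Gamma\tilde u(u_*-\tilde u)\ge\tilde u\big(g(\tilde u)-g(u_*)\big).
$$

In both cases $D\tilde u\ge B\tilde u+\tilde ug(\tilde u)$. ∎

*Proof of Theorem 2.4.* **Assertion 1.** There are finitely many vectors $p_i$ and a number $\eta>0$ such that

$$
\max_i\big(p_i\cdot v-k(p_i)\big)\ge\eta(1+|v|)\qquad\text{for all }v\in F. \tag{4.4}
$$

Indeed, the coordinate vectors and their opposites work for large $|v|$. The rest of $F$ is compact and disjoint from $W$, so finitely many further vectors suffice. By (4.4) and (3.7),

$$
\int_{tF}u(t)\le\sum_ie^{-(k(p_i)+\eta)t}\int e^{p_i\cdot x}S(t,0)u_0\,dx\le Ce^{-\eta t/2}.
$$

If $k(0)<0$, then $W$ is empty and we may take $F=\mathbb R^d$.

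**Assertion 2.** By (3.11), $W$ is compact and convex, with nonempty interior. Since $\max\Lambda>0$, Lagrange duality applies and gives

$$
\max_{v\in W}v\cdot e=\inf_{\eta>0}\sup_v\big(v\cdot e+\eta\Lambda(v)\big)=\inf_{\eta>0}\eta\,k(e/\eta)=c^*(e).
$$

The solution $u_*$ is positive by Lemma 4.3. Let $V$ be another stationary, bounded, positive entire solution. Lemma 4.4 and the ergodic theorem give $\mathbb E[(U^\varepsilon-V)_+(0,0)]=0$ for each $\varepsilon>0$. So almost surely $V\ge u_*$ almost everywhere.

Now let $u_0$ be admissible. By Lemma 4.3, $u_0\le Nu_*(0)$ for some $N\ge1$. Since $Nu_*$ is a supersolution, $u\le Nu_*$ for all $t\ge0$. Both $u$ and the function $\tilde u$ of Lemma 4.5 belong to $\mathcal S$, and

$$
(u_*-u)_+^q\le M^{q-1}(u_*-u)_+,\qquad (u-u_*)_+^q\le2N^qM^{q-1}(u_*-\tilde u).
$$

Let $F\subset\operatorname{int}W$ be compact, and apply Lemma 4.4 to $u$ and to $\tilde u$. For each $\varepsilon>0$ we obtain

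$$
|u-u_*|^q\le C\,(u_*-U^\varepsilon)+o(1)\qquad\text{uniformly on }tF,\text{ as }t\to\infty, \tag{4.5}
$$

with $C$ independent of $\varepsilon$. For rational $\varepsilon$, the ergodic theorem gives

$$
\limsup_{T\to\infty}\frac1{T^{d+1}}\int_0^T\!\!\int_{tF}|u-u_*|^q\,dx\,dt\le C\,\mathbb E\big[(u_*-U^\varepsilon)(0,0)\big].
$$

The right side tends to $0$ with $\varepsilon$. By Hölder's inequality, the region $x/t\in F$ contributes nothing to the limit (2.1). By assertion 1, neither does the region $\operatorname{dist}(x/t,W)\ge\eta$, for any $\eta>0$. The remaining values of $x/t$ form a set whose measure can be made arbitrarily small, and the integrand is bounded. This proves (2.1).

**Assertion 3.** Let $V_0=\inf V>0$. Since $g(V)\le r-\gamma V_0$, comparison gives $S(0,-t)V(-t)\ge e^{\gamma V_0t}V(0)$. The second inequality in (3.7) then implies $k(0)\ge\gamma V_0>0$.

We have $U^0\ge V\ge V_0$. Hence, for $\varepsilon<\gamma V_0$, the function $\big(1-\frac{\varepsilon}{\gamma V_0}\big)U^0$ is an entire subsolution of $(E_\varepsilon)$, and it lies below $U^\varepsilon$. Thus $U^\varepsilon\to U^0$ uniformly, and $u_*=U^0$. Now (2.2) follows from (4.5).

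Finally, the subsolution (4.3) lies below $V$ when $\sigma$ is very negative. So $U^\varepsilon(t)\le V(t)$ for all $t$ and all $\varepsilon>0$. Therefore $u_*\le V\le U^0=u_*$. ∎

*Proof of Corollary 2.5.* The proofs above use the following almost sure properties: (3.5), Proposition 4.2, Lemma 4.3, and the ergodic theorem for countably many variables. Each is preserved when $\omega$ is replaced by $\tau_z\omega$. In a periodic medium they therefore hold for every $\omega$.

By Lemma 3.2, a periodic solution with positive mass at some time has a positive infimum. So for $k(0)>0$ the claims follow from assertion 3 of Theorem 2.4.

If $k(0)\le0$, the same assertion forces $U^0(0)=0$ almost everywhere. Let $\bar u$ be the solution starting from a constant $M'\ge\max(M,\sup u_0)$. It is periodic in $x$ and lies above $u$. The translates $\bar u(\cdot+n)$ decrease to a bounded entire solution, which is at most $U^0$. Thus $\int_Q\bar u(n)\to0$. By Lemma 3.2, $\int_Q\bar u(t)\le C\int_Q\bar u(n)$ for $n\in[t+1,t+2]$, which gives the conclusion. ∎

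## 5. Application: an invasion with two speeds

We start with a pointwise bound. Fix $p\in\mathbb R^d$ and $\varepsilon>0$. We have
$$D(e^{p\cdot x}u)\le(r-p\cdot a)\,e^{p\cdot x}u+e^{p\cdot x}Bu,$$
and (3.7) gives

$$
e^{p\cdot x}Bu(t,x)\le K_{|p|+1}\int e^{p\cdot y}u(t,y)\,dy\le Ce^{(k(p)+\varepsilon)t}.
$$

Integrating along the characteristic $X$ through $(t,x)$, we find

$$
e^{p\cdot x}u(t,x)\le Ce^{I(0)}+C\int_0^te^{I(s)+(k(p)+\varepsilon)s}ds,\qquad I(s)=\int_s^t(r-p\cdot a)(\sigma,X(\sigma))\,d\sigma. \tag{5.1}
$$

In a periodic medium with $r$ continuous, we have, uniformly over characteristics,

$$
I(s)\le(\beta(p)+\varepsilon)(t-s)+C. \tag{5.2}
$$

Otherwise, averages along longer and longer pieces of characteristics would accumulate at an invariant measure $\nu$ with $\int(r-p\cdot a)\,d\nu\ge\beta(p)+\varepsilon$.

*Proof of Proposition 2.7.* In case (a), we have $S(t,s)\phi\ge e^{\int_s^tr\,d\sigma}\phi$ for $\phi\ge0$. Uniform continuity then gives
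$$m\big((s,x),(t,x)\big)\ge c_\varepsilon e^{I(s)-\varepsilon(t-s)} .$$
By (3.8), $I(s)\le k(p)(t-s)+3\varepsilon(t+|x|)+C$ for $0\le s\le t$. So (5.1) yields
$$u(t,x)\le Ce^{k(p)t-p\cdot x+5\varepsilon(t+|x|)} .$$
We conclude by (4.4), with $5\varepsilon<\eta$.

In cases (b) and (c), let $3\eta=\operatorname{dist}(F,W)$ and fix $T>0$. Let $X$ be the characteristic through $(t,x)$, where $x\in tF$. For large $t$ and $\sigma\in[t-T,t]$, every $y$ with $|y-X(\sigma)|\le\eta t$ satisfies $\operatorname{dist}(y/\sigma,W)\ge\eta$. By assertion 1 of Theorem 2.4 and the decay of $K$, we get $Bu(\sigma,X(\sigma))=o(1)$, uniformly in $x$ and $\sigma$.

Thus $h(\sigma)=u(\sigma,X(\sigma))$ satisfies $h'\le o(1)+rh-\gamma h^2$ on $[t-T,t]$. It follows that $\limsup_{t\to\infty}\sup_{tF}u(t)$ is at most $1/(\gamma T)$ in case (b). In case (c) it is at most $Ce^{\beta(0)T/2}$, by (5.2). Let $T\to\infty$. ∎

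*Proof of Theorem 2.8.* By (5.1) and (5.2),
$$u(t,x)\le C\exp\big[(\max\{k(p),\beta(p)\}+2\varepsilon)t-p\cdot x\big].$$
Taking $p=\lambda e$ gives assertion 1. We turn to assertion 2.

*Step 1: seeding a characteristic.* Let $\nu$ be an ergodic invariant measure with $\bar r:=\int r\,d\nu>0$, and put $\rho=-\int a\,d\nu$. Call a triple $(\nu,\theta,v)$, with $0<\theta<1$ and $v\in\mathbb R^d$, *viable* if

$$
\theta\min(\Lambda(v),0)+(1-\theta)\bar r>0 .
$$

Fix a viable triple. By Birkhoff's theorem for the reversed flow, there is a characteristic $Y$ such that, as $\sigma\to\infty$,

$$
Y(-\sigma)=-\sigma\rho+o(\sigma),\qquad\int_{-\sigma}^0r(s,Y(s))\,ds=\bar r\sigma+o(\sigma).
$$

For $n\in\mathbb N$, consider the characteristic $X(\sigma)=Y(\sigma-n)+j_n$, where $j_n\in\mathbb Z^d$ is chosen so that $|X(\theta n)-\theta nv|\le\sqrt d$. Then

$$
X(n)=n\big(\theta v+(1-\theta)\rho\big)+o(n).
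$$

The function $h(\sigma)=u(\sigma,X(\sigma))$ satisfies $h'\ge h(r-\Gamma h)$. With $r$ evaluated along $X$, this gives

$$
\frac1{h(n)}\le\frac{e^{-\int_{\theta n}^nr}}{h(\theta n)}+\Gamma\int_{-\infty}^ne^{-\int_\sigma^nr}\,d\sigma .
$$

The last integral is finite and independent of $n$. The first term tends to $0$, by (4.2) and viability. So $\liminf h(n)>0$. Since $h'\ge-Ch$, the lower bound extends to $[n,n+1]$.

Hence the conclusion of assertion 2 holds for all $c<c_1$, where $c_1$ is the supremum of $(\theta v+(1-\theta)\rho)\cdot e$ over viable triples.

*Step 2: $c_1\ge\bar c(e)$.* For each $\lambda>0$, the maximum $\beta(\lambda e)=\bar r+\lambda\rho\cdot e$ is attained by an ergodic measure, and this measure has $\bar r>0$. This is clear if $\min r>0$. If $d=1$, characteristics do not cross and their integer translates are characteristics. So $\rho$ is the same for all invariant measures, and $\bar r=\beta(0)>0$.

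For such a measure, every triple with $v\in W$ is viable. Letting $\theta\to1$ and $\theta\to0$, we obtain $c_1\ge c^*(e)$ and $c_1\ge\rho\cdot e$.

Let $c>c_1$. There is $\lambda_0>0$ with $k(\lambda_0e)<c\lambda_0$. As $k$ is superlinear, there is $\lambda>\lambda_0$ with $k(\lambda e)=c\lambda$. Choose $v$ such that $k(\lambda e)=\Lambda(v)+\lambda v\cdot e$. Then

$$
\Lambda(v)=\lambda(c-v\cdot e)\qquad\text{and}\qquad\Lambda(v)\le k(\lambda_0e)-\lambda_0v\cdot e<\lambda_0(c-v\cdot e).
$$

So $v\cdot e>c$ and $\Lambda(v)<0$.

Let $\nu$ be an ergodic maximizer for $\beta(\lambda e)$. Since $\rho\cdot e<c<v\cdot e$, there is $\theta\in(0,1)$ with $(\theta v+(1-\theta)\rho)\cdot e=c$. This triple is not viable, because $c>c_1$. Therefore

$$
0\ge\theta\Lambda(v)+(1-\theta)\bar r=\theta k(\lambda e)+(1-\theta)\beta(\lambda e)-\lambda c=(1-\theta)\big(\beta(\lambda e)-\lambda c\big).
$$

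Thus $\max\{k(\lambda e),\beta(\lambda e)\}\le\lambda c$, and $\bar c(e)\le c$. ∎

**Example 5.1.** Let $J$ be the standard Gaussian density, let $A>1$, and consider on $\mathbb R$

$$
u_t=(a(x)u)_x+J*u-u+u(1-u),\qquad a(x)=\frac A{2\pi}\sin2\pi x .
$$

Here $r=a'$, and up to a shift of the origin we are in the setting of Theorem 2.6. Invariant measures are carried by the zeros of $a$, so $\beta\equiv A$.

Let $w$ solve the linearized equation $w_t=(aw)_x+J*w$. The transport term conserves the mass of each cell $Q_n$, $n\in\mathbb Z$. Put $\phi=e^{pn}$ on $Q_n$. Then

$$
\frac d{dt}\int\phi w=\int\phi\,(J*w),\qquad e^{-|p|}\le\frac{\phi(x)}{\phi(y)}e^{-p(x-y)}\le e^{|p|}.
$$

Since $\int J(y)e^{py}dy=e^{p^2/2}$, Theorem 2.3 gives
$$e^{p^2/2-|p|}\le k(p)\le e^{p^2/2+|p|} .$$
In particular $k(0)=1$ and $c^*\le k(1)\le e^{3/2}$.

Set $p_\pm=\sqrt{1+2\ln A}\pm1$. Then $k(p_-)\le A$. The function $e^{p^2/2-p}/p$ is increasing for $p\ge p_+$, and equals $A/p_+$ at $p_+$. Hence

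$$
c^*\le e^{3/2},\qquad \frac{A}{\sqrt{1+2\ln A}+1}\le\bar c\le\frac{A}{\sqrt{1+2\ln A}-1}.
$$

The speed of the bulk of the population is bounded independently of $A$. For large $A$, spikes of height bounded below and of exponentially small total mass run ahead of it, at speed $\bar c\sim A/\sqrt{2\ln A}$.
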